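\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3.1cm]{geometry}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\DeclareMathOperator{\Sp}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Unipotent group schemes over valuation rings]{Unipotent group
schemes over valuation rings and a problem of Veisfeiler and Dolgachev}
\author{Claude}
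\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a valuation ring and let $G$ be a flat affine $R$-group scheme
of finite presentation whose fibers are affine spaces. We prove that $G$
is an affine space over $R$, and that so is every smooth affine
$G$-scheme with homogeneous fibers. For $R$ discrete and $G$ commutative
the first assertion is due to Waterhouse. It follows that over a Dedekind
base every smooth affine group scheme with connected unipotent fibers is
an fppf form of affine space. This settles, for one-dimensional bases, a
problem of Veisfeiler and Dolgachev. Over a base of any dimension we
obtain local triviality after an alteration, which can be taken
birational if the fibers are split.
\end{abstract}
\keywords{unipotent group schemes, affine fibrations, N\'eron blow-ups,
valuation rings}
\maketitle
\tableofcontents

\section*{Introduction}

\textsc{Notation and conventions.} The letter $F$ stands for an arbitrary
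field. If $R$ is a valuation ring, $\m$ is its maximal ideal, $k$ its
residue field and $K$ its fraction field. No assumption is made on the
characteristics. The ring of functions of an affine $R$-scheme $X$ is
written $R[X]$. An action of an affine group scheme $G$ on $X$ is recorded
by the map $\rho:R[X]\to R[G]\otimes R[X]$, and we write $b$ for
$1\otimes b$. A \textsl{coordinate system} of an algebra is a finite
ordered family of algebraically independent generators. A unipotent
$F$-group is \textsl{split} if it is an iterated extension of copies of
$\Ga$. Kernels, faithfulness and freeness of actions are meant
scheme-theoretically.

\vspace{0.7cm}

A smooth connected unipotent group over a perfect field is an affine
space. Veisfeiler and Dolgachev \cite{VD} began the study of the same
property in families; see also the survey \cite{To}. Under additional
hypotheses they showed that a smooth family of connected unipotent groups
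is a form of affine space over its base, and they raised the general
problem.

\medskip
\textsc{Question:} \textsl{let $G$ be a smooth affine group scheme with
connected unipotent fibers over a normal base $S$. Is $G$ locally
isomorphic, as a scheme, to $\A^n_S$?}
\medskip

In general one has to use the fppf topology, because of the non-split
groups over imperfect residue fields. When the fibers are split one may
hope for the Zariski topology.

If the group law is forgotten one obtains what is now called the
Dolgachev--Weisfeiler problem on affine fibrations. Over a discrete
valuation ring it has a positive answer in relative dimension one
\cite{KM}, and in relative dimension two in residue characteristic zero
\cite{Sa}. It has a negative answer in relative dimension two in positive
residue characteristic \cite{As}. Counterexamples of relative dimension
three over the complex affine line are given in the recent preprint
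\cite{OA}. So the group law has to be used.

Over $\Q$ the question is answered by the exponential map. When a residue
characteristic is positive the difficulty is that $G$ need not be an
iterated extension of copies of $\Ga$, even over a discrete valuation ring
(see \ref{ex:heis}). Waterhouse \cite{Wa} proved that over such a ring a
flat \textsl{commutative} affine group scheme of finite type is an affine
space as soon as its two fibers are. As far as we know, the
non-commutative case has remained open. We remove both the commutativity
of the group and the discreteness of the valuation, and we allow
homogeneous spaces.

\begin{thmintro}[see \ref{thm:main}]
Let $R$ be a valuation ring and let $G$ be a smooth affine $R$-group
scheme with split unipotent fibers. Let $X$ be a smooth affine $R$-scheme
with nonempty fibers, endowed with a $G$-action which is transitive on
every geometric fiber. Then $X\simeq\A^n_R$. In particular $G$ is an
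affine space over $R$.
\end{thmintro}

The outline of the proof is that of Waterhouse: one reaches the given
model from a simple one by N\'eron blow-ups, as in \cite{WW}, and before
each blow-up one makes the center linear by a change of coordinates which
can be lifted from $k$ to $R$.

The first section collects known facts about split unipotent groups and
tame changes of coordinates. In \S\ref{sec:field} we work over a field. We
show that a homogeneous variety carries a canonical class of coordinate
systems, any two of which differ by a tame automorphism
(\ref{prop:unique}). We deduce that an orbit of a triangular action can be
made linear by a tame automorphism (\ref{prop:straight}). These two
statements replace the results of \cite{Wa} on coordinates of commutative
groups.

The main theorem is proved in \S\ref{sec:val}. Since there is no
uniformizer, we blow up each orbit along its largest possible thickening.
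Every such step enlarges a subfield of the function field of the special
fiber, and this forces the process to stop. The canonical class of
\S\ref{sec:field} is used a second time to pass from rank one to arbitrary
rank.

The last section treats other bases. Over a Dedekind base the question has
a positive answer (\ref{cor:prufer} and \ref{cor:dedekind}). For instance,
every smooth affine group scheme over $\Z$ with connected unipotent fibers
is given by a polynomial group law. Over a base of higher dimension we
prove Zariski local triviality after a projective birational base change
if the fibers are split, and after an alteration in general
(\ref{thm:base}). We do not claim that this base change can be avoided.

\section{Split unipotent groups and tame equivalence}\label{sec:prelim}

\subsection{Preliminary results}

\begin{thm}\label{thm:known}
Let $U$ be a split unipotent $F$-group.
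\begin{itemize}
\item[(i)] Every quotient group of $U$ is split.
\item[(ii)] If $U\ne1$, it has a central closed subgroup isomorphic to
$\Ga$.
\item[(iii)] A nonempty smooth $F$-variety on which $U$ acts transitively
is affine and has an $F$-point.
\item[(iv)] The orbits of $U$ on an affine variety are closed.
\end{itemize}
Moreover an affine algebraic $F$-group is split unipotent if and only if
it is an affine space as a scheme. If $F$ is perfect, every smooth
connected unipotent $F$-group is split.
\end{thm}
\begin{proof}
For (i), (iii) and (iv) see \cite[15.4, 15.11, 4.10]{Bo}. Assertion (ii)
is clear in characteristic zero and is contained in \cite[B.3.2]{CGP}
otherwise. The last two assertions are Lazard's theorem
\cite[IV, \S4, 4.1]{DG} and \cite[15.5]{Bo}.
\end{proof}

\begin{defn}
Let $G$ be a smooth affine group scheme with connected fibers over a
scheme $S$. A \textsl{homogeneous $G$-scheme} is a smooth affine
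$S$-scheme with nonempty fibers, together with a $G$-action which is
transitive on every geometric fiber. Over a field we speak of a
\textsl{homogeneous variety}.
\end{defn}

\begin{rem}\label{rem:flat}
A homogeneous variety is geometrically integral. An equivariant morphism
between homogeneous varieties is surjective, and it is flat by generic
flatness and translation. This applies in particular to orbit maps.
\end{rem}

\subsection{Tame equivalence}

\begin{defn}
Two coordinate systems $x,x'$ of an algebra over a ring $R$ are
\textsl{tamely equivalent}, written $x\sim x'$, if one passes from $x$ to
$x'$ by finitely many operations of the following two kinds: permuting the
coordinates; replacing $x_i$ by $ux_i+f$, where $u\in R^*$ and $f$ is a
polynomial over $R$ in the other coordinates.
\end{defn}

\begin{rem}\label{rem:lift}
Let $R$ be a local ring. Each of these operations lifts from the residue
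field to $R$. So every system tamely equivalent to the reduction of $x$ is
the reduction of a system tamely equivalent to $x$.
\end{rem}

By a \textsl{vector group} we mean an $F$-group isomorphic to some
$\Ga^r$. The next lemma is classical.

\begin{lem}\label{lem:vector}
\begin{itemize}
\item[(i)] The quotient of a vector group by a closed subgroup scheme is a
vector group.
\item[(ii)] A closed immersion of groups $\Ga\to\Ga^r$ becomes the
inclusion of the last factor after composition with a group automorphism
of $\Ga^r$.
\item[(iii)] A group automorphism of $\Ga^r$ takes the standard
coordinates to a tamely equivalent system.
\end{itemize}
\end{lem}
\begin{proof}
In characteristic zero this is linear algebra, so let $F$ have
characteristic $p$. Let $E$ be the ring of additive polynomials under
composition. If $a,b\in E$ are nonzero and $\deg a\ge\deg b$, there is
$q=cT^{p^e}$ with $\deg(a-q\circ b)<\deg a$. Therefore left ideals of $E$
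are principal, and submodules of free left $E$-modules are free. The
functor $\Hom(-,\Ga)$ is an anti-equivalence between commutative affine
algebraic groups killed by Verschiebung and finitely generated left
$E$-modules \cite[IV, \S3, 6.7]{DG}. This gives (i).

A homomorphism $\Ga\to\Ga^r$ is an $r$-tuple of elements of $E$. By the
Euclidean algorithm, permutations and automorphisms
$x_i\mapsto x_i-q(x_j)$ with $q\in E$ and $j\neq i$ bring it to the form
$(0,\dots,0,a)$. For a closed immersion $a$ has degree one, and we
rescale. This proves (ii), with an automorphism which is tame.

To prove (iii) we may therefore assume that the automorphism is the
identity on the last factor. By induction on $r$ we may also assume that
it induces the identity on the quotient $\Ga^{r-1}$. It then only adds to
$x_r$ a polynomial in $x_1,\dots,x_{r-1}$.
\end{proof}

\section{Homogeneous varieties over a field}\label{sec:field}

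In this section $U$ is a split unipotent $F$-group.

\subsection{The tame class of a homogeneous variety}

\begin{defn}
Let $U$ act on an affine $F$-scheme $Y$. A coordinate system
$(x_1,\dots,x_n)$ of $F[Y]$ is \textsl{triangular} if
$$
\rho(x_i)-x_i\in F[U]\otimes F[x_1,\dots,x_{i-1}]\qquad
\text{for } i=1,\dots,n.
$$
\end{defn}

\begin{lem}\label{lem:quot}
Let $Y$ be a homogeneous $U$-variety. Let $V$ be a vector group which acts
faithfully on $Y$ and commutes with $U$.
\begin{itemize}
\item[(i)] The quotient $Y/V$ is a homogeneous $U$-variety, and
$Y\to Y/V$ is a trivial $V$-torsor.
\item[(ii)] Let $s$ be a triangular system on $Y/V$. Choose a
$V$-equivariant morphism $Y\to V$ and an isomorphism $V\simeq\Ga^r$, and
let $w=(w_1,\dots,w_r)$ be the resulting functions on $Y$. Then $(s,w)$ is
a triangular system on $Y$.
\end{itemize}
\end{lem}
\begin{proof}
Choose $y_0\in Y(F)$, using \ref{thm:known}(iii). By \ref{rem:flat}, any
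two points of $Y$ with values in an $F$-algebra are fppf locally
$U$-translates of each other. As $V$ commutes with $U$, a point of $V$
which fixes one of them acts trivially. So $V$ acts freely. Let $H$ be the
stabilizer of $y_0$ in $U\times V$ and let $H'$ be its image in $U$. Then
$Y/V=U/H'$. This variety is smooth, and it is affine by
\ref{thm:known}(iii). A torsor under a vector group over an affine scheme
is trivial, whence (i).

By (i), $(s,w)$ is a coordinate system. The function
$(u,y)\mapsto w_i(uy)-w_i(y)$ on $U\times Y$ is $V$-invariant. So it
belongs to $F[U]\otimes F[s]$, which proves (ii).
\end{proof}

\begin{prop}\label{prop:unique}
Every homogeneous $U$-variety $Y$ has a triangular coordinate system, and
any two such systems are tamely equivalent.
\end{prop}
\begin{proof}
We argue by induction on $n=\dim Y$, the case $n=0$ being trivial. By
\ref{thm:known}(i) we may assume that $U$ acts faithfully. Fix a central
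subgroup $Z\simeq\Ga$ of $U$. By induction and \ref{lem:quot} there is a
triangular system $x^0$ on $Y$ in which $Z$ acts by translating the last
coordinate. It remains to prove that an arbitrary triangular system $x$
satisfies $x\sim x^0$.

Let $A=\Ga$ act on $Y$ by translating $x_n$ and fixing
$x_1,\dots,x_{n-1}$. Since $x$ is triangular, $A$ commutes with $U$. Let
$V$ be the quotient of $A\times Z$ by the kernel of its action on $Y$. It
is a vector group by \ref{lem:vector}(i). It acts faithfully, commutes
with $U$, and contains $A$ and $Z$ as closed subgroups. Fix a triangular
system $s$ on $Y/V$ and a $V$-equivariant morphism $Y\to V$.

By \ref{lem:vector}(ii) there is an isomorphism $V\simeq\Ga^r$ for which
$A$ is the last factor. Let $(s,w)$ be the corresponding triangular
system. The group $A$ translates $w_r$ and fixes the other coordinates.
Hence
$$
(x_1,\dots,x_{n-1})\qquad\text{and}\qquad(s,w_1,\dots,w_{r-1})
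$$
are two triangular systems on the homogeneous variety $Y/A$. They are
tamely equivalent by induction. Moreover $x_n-w_r$ is $A$-invariant, that
is, it is a function on $Y/A$. Therefore $x\sim(s,w)$.

The same argument, with $x^0$ and $Z$ in place of $x$ and $A$, gives
$x^0\sim(s,w')$, where $w'$ comes from another isomorphism
$V\simeq\Ga^r$. Finally $(s,w)\sim(s,w')$ by \ref{lem:vector}(iii).
\end{proof}

\begin{defn}
A coordinate system on a homogeneous $U$-variety is \textsl{tame} if it is
tamely equivalent to a triangular one.
\end{defn}

By \ref{prop:unique} the tame systems form a single equivalence class.

\subsection{Straightening an orbit}

We begin with orbits of codimension one.

\begin{lem}\label{lem:hyp}
Let $U$ act on $W=\Sp F[t_1,\dots,t_{d+1}]$. Suppose that $t$ is
triangular and that $\Sp F[t_1,\dots,t_d]$ is homogeneous. Let
$Y\subsetneq W$ be a closed homogeneous subvariety. Then there is a system
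$(z,y_1,\dots,y_d)\sim t$ such that $z$ is $U$-invariant, $z$ generates
the ideal of $Y$, and $y$ restricts to a triangular system on $Y$.
\end{lem}
\begin{proof}
Let $U'=U\times\Ga$, where the second factor translates $t_{d+1}$. Then
$W$ is a homogeneous $U'$-variety and $t$ is triangular for $U'$. We
construct a second triangular system for $U'$.

Put $W_0=W$. Suppose that the homogeneous $U'$-variety $W_i$ has been
defined and that $U$ acts nontrivially on it. The quotient of $U$ by the
kernel of this action has a central subgroup $Z_i\simeq\Ga$. It acts
faithfully on $W_i$ and commutes with $U'$, and we put $W_{i+1}=W_i/Z_i$.
After $e$ steps we reach a variety $W_e$ on which $U$ acts trivially.

The morphism $W\to W_e$ is smooth of relative dimension $e$ and
$U$-invariant. Since each $Z_i$ is a subgroup of a quotient of $U$,
descending induction on $i$ shows that the geometric fibers of
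$W_i\to W_e$ are $U$-orbits. As $Y$ is smooth and has an $F$-point, it is
the fiber of $W\to W_e$ over an $F$-point. Now $Y$ maps onto
$\Sp F[t_1,\dots,t_d]$ and $Y\ne W$. So $e=\dim Y=d$, and $W_e$ is a
curve.

By \ref{prop:unique} there is a triangular coordinate $z$ on $W_e$. After
subtracting a constant, $Y$ is defined by $z=0$. Applying \ref{lem:quot}
$d$ times we extend $z$ to a system $(z,y_1,\dots,y_d)$ on $W$ which is
triangular for $U'$. It is tamely equivalent to $t$ by \ref{prop:unique},
applied to $U'$. Setting $z=0$ we see that $y$ is triangular for $U$ on
$Y$.
\end{proof}

\begin{prop}\label{prop:straight}
Let $U$ act on $\Sp F[x_1,\dots,x_n]$, with $x$ triangular, and let $Y$ be
a closed homogeneous subvariety. Then there is a system
$(y_1,\dots,y_d,z_1,\dots,z_c)\sim x$ such that
\begin{itemize}
\item[(i)] the ideal of $Y$ is $(z_1,\dots,z_c)$;
\item[(ii)] $\rho(z_j)-z_j$ belongs to the ideal generated by
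$z_1,\dots,z_{j-1}$, for every $j$;
\item[(iii)] $y$ restricts to a triangular system on $Y$.
\end{itemize}
\end{prop}
\begin{proof}
We use induction on $n$, starting from $n=0$. The image $\overline Y$ of
$Y$ in $\Sp F[x_1,\dots,x_{n-1}]$ is the orbit of an $F$-point. By
\ref{thm:known}(iv) it is a closed homogeneous subvariety. Choose a system
$(y,z)\sim(x_1,\dots,x_{n-1})$ which satisfies (i)--(iii) for
$\overline Y$.

The inverse image $W$ of $\overline Y$ in $\Sp F[x]$ is defined by $z=0$.
It contains $Y$, and $(y,x_n)$ is a triangular system on it. If $Y=W$ we
append $x_n$ to $y$. Otherwise we apply \ref{lem:hyp} to $Y\subset W$, and
we perform the same operations on $(y,x_n)$ in $F[x]$, leaving $z$
unchanged. This produces new coordinates $y$, which are triangular on $Y$,
and one further coordinate, which defines $Y$ in $W$ and is invariant
modulo the ideal of $W$. We append it to $z$.
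\end{proof}

\section{Homogeneous schemes over a valuation ring}\label{sec:val}

\subsection{Setup and adapted systems}\label{sub:setup}

In this subsection $R$ is a valuation ring of rank one, not necessarily
discrete or complete. Let $G$ be a smooth affine $R$-group scheme with
split unipotent fibers, and let $X=\Sp B$ be a homogeneous $G$-scheme of
relative dimension $n$. We put $B_K=B\otimes K$ and $B_k=B/\m B$.

If $x$ is a coordinate system of $B_K$ contained in $B$, then $R[x]$ is a
polynomial subring of $B$. We write $k[x]$ for the polynomial ring
$R[x]\otimes k$. The map $k[x]\to B_k$ need not be injective, and we
denote its image by $C(x)$.

\begin{defn}
A family $x=(x_1,\dots,x_n)$ of elements of $B$ is \textsl{adapted} if
\begin{itemize}
\item[(A1)] $x$ is a tame coordinate system of $B_K$;
\item[(A2)] $\rho(R[x])\subseteq R[G]\otimes R[x]$, so that $G$ acts on
$\Sp R[x]$;
\item[(A3)] $x$ is triangular for the action of $G_k$ on $\Sp k[x]$.
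\end{itemize}
\end{defn}

\begin{lem}\label{lem:exist}
There exists an adapted system.
\end{lem}
\begin{proof}
Start from a triangular system $x$ of $B_K$. For $i=1,\dots,n$ in turn,
multiply $x_i$ by a nonzero element of $R$ so that $x_i\in B$ and
$\rho(x_i)-x_i\in R[G]\otimes R[x_1,\dots,x_{i-1}]$.
\end{proof}

\begin{lem}\label{lem:image}
Let $x$ be adapted.
\begin{itemize}
\item[(i)] $\Sp C(x)$ is a closed homogeneous subvariety of $\Sp k[x]$.
\item[(ii)] $C(x)=B_k\cap\Frac C(x)$ inside $\Frac B_k$.
\item[(iii)] If $k[x]\to B_k$ is injective, then $R[x]=B$.
\end{itemize}
\end{lem}
\begin{proof}
The variety $X_k$ is the orbit of a $k$-point. Its image in $\Sp k[x]$ is
again such an orbit, so it is smooth, and it is closed by
\ref{thm:known}(iv). This proves (i).

By \ref{rem:flat}, $B_k$ is faithfully flat over $C=C(x)$. If $b\in B_k$
equals $f/g$ with $f,g\in C$, then $f\in gB_k\cap C=gC$. So $b\in C$,
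which is (ii).

For (iii), write a nonzero $b\in B$ as $aP(x)$, where $a\in K^*$ and $P$
is a polynomial over $R$ with nonzero reduction. If $a\notin R$, then
$P(x)=a^{-1}b\in\m B$, which contradicts the injectivity.
\end{proof}

The next lemma provides the largest thickening of the orbit along which
one can blow up.

\begin{lem}\label{lem:best}
Let $(y_1,\dots,y_d,z_1,\dots,z_c)$ be a coordinate system of $B_K$
contained in $B$, with $c\ge1$. Suppose that every $z_j$ lies in $\m B$
and that the images of the $y_i$ in $B_k$ are algebraically independent.
Then there are a nonzero $\lambda\in\m$ and polynomials
$\varphi_j\in R[y]$ with coefficients in $\m$ such that
\begin{itemize}
\item[(i)] $z'_j=(z_j-\varphi_j)/\lambda$ lies in $B$ for every $j$;
\item[(ii)] the map $(R/\lambda R)[y]\to B/\lambda B$ is injective;
\item[(iii)] for some $j$ the image of $z'_j$ in $B_k$ is not a polynomial
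in the images of the $y_i$.
\end{itemize}
\end{lem}
\begin{proof}
We first find a nonzero $\varpi\in\m$ such that
\begin{equation}\label{eq:far}
z_1\notin R[y]+\varpi B.
\end{equation}
The $B$-module $L=\Omega^n_{B/R}$ is invertible, and
$\omega=dy_1\wedge\dots\wedge dy_d\wedge dz_1\wedge\dots\wedge dz_c$
generates $L\otimes K$. So $aL\subseteq B\omega$ for some nonzero
$a\in R$. Put $\varpi=a\mu$ with $0\ne\mu\in\m$. If \eqref{eq:far} failed
we would have $\omega\in\varpi L$, hence $aL\subseteq a\mu L$, hence
$L=\mu L$ by flatness. This is impossible since $B_k\ne0$.

We next show that the monomials in $y$ are part of a basis of $B/\varpi B$
over $\Lambda=R/\varpi R$. Since $R$ has rank one, every element of the
maximal ideal of $\Lambda$ is nilpotent. So $\Lambda$ is a filtered union
of Artinian local subrings, namely the localizations of its finitely
generated subrings at their nilradicals. The smooth algebra $B/\varpi B$
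and the elements $y_i$ descend to a smooth algebra $B_0$ over one such
subring $\Lambda_0$. Let $k_0\subseteq k$ be its residue field. The
monomials in $y$ are linearly independent in $B_0\otimes k_0$, because
they are so in $B_k$. In a flat module over an Artinian local ring, every
lift of a basis of the reduction is a basis. Thus the monomials are part
of a basis of $B_0$, and we extend scalars to $\Lambda$.

Expand $z_1,\dots,z_c$ in such a basis. All the coefficients lie in
$\m\Lambda$. Consider the coefficients of the basis elements which are not
monomials in $y$. Only finitely many are nonzero, and by \eqref{eq:far} at
least one is. So they generate an ideal $\lambda\Lambda$, with
$\lambda\in\m$ and $\varpi\in\lambda\m$. Let $\varphi_j\in R[y]$ lift the
part of the expansion of $z_j$ which involves the monomials. Then (i) and
(ii) hold.

If (iii) failed, there would be $\nu\in\m$ with $z'_j\in R[y]+\nu B$ for
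all $j$. Then $z_j\in R[y]+\lambda\nu B$ for all $j$. By the definition of
$\lambda$ this gives $\lambda\in(\lambda\nu,\varpi)\subseteq\lambda\m$, a
contradiction.
\end{proof}

\begin{prop}\label{prop:step}
Let $x$ be adapted and suppose that $k[x]\to B_k$ is not injective. Then
there is an adapted system $x'$ with $C(x)\subsetneq C(x')$.
\end{prop}
\begin{proof}
Apply \ref{prop:straight} to $Y=\Sp C(x)\subsetneq\Sp k[x]$, and lift the
resulting system by \ref{rem:lift}. We obtain a coordinate system
$(y,z)\sim x$ of $R[x]$ whose reduction satisfies
\ref{prop:straight}(i)--(iii), with $c\ge1$. In particular $z_j\in\m B$,
and $C(x)$ is a polynomial ring on the images of the $y_i$. Take
$\lambda$, $\varphi_j$ and $z'_j$ as in \ref{lem:best}. Replacing $z_j$ by
$z_j-\varphi_j$ is a tame operation which does not alter the reduction. So
we may assume that
$$
z_j=\lambda z'_j .
$$
Put $x'=(y,z')$. It satisfies (A1), and $C(x)\subsetneq C(x')$ by
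\ref{lem:best}(iii). We now check (A2) and (A3).

In the polynomial ring $R[G]\otimes R[x]=R[G][y,z]$ write
$$
\rho(y_i)=P_i(y,z),\qquad
\rho(z_j)=b_j(y)+\sum_{l=1}^{c}a_{jl}(y)\,z_l+Q_j(y,z),
$$
where $b_j,a_{jl}\in R[G][y]$ and $Q_j\in(z_1,\dots,z_c)^2$. The elements
$z_l$ and $\rho(z_j)$ vanish in $R[G]\otimes B/\lambda B$, so $b_j$
vanishes there too. By \ref{lem:best}(ii) and the flatness of $R[G]$ we
get $b_j=\lambda b'_j$ with $b'_j\in R[G][y]$. Therefore
\begin{equation}\label{eq:action}
\rho(y_i)=P_i(y,\lambda z'),\qquad
\rho(z'_j)=b'_j(y)+\sum_{l=1}^{c}a_{jl}(y)\,z'_l
+\lambda^{-1}Q_j(y,\lambda z').
\end{equation}
The last term lies in $\lambda R[G][y,z']$. In particular (A2) holds.

Reduce \eqref{eq:action} modulo $\m$ in the polynomial ring $R[G][y,z']$.
The first formula becomes the reduction of $P_i(y,0)$. This describes the
action of $G_k$ on $Y$, which is triangular in $y$ by
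\ref{prop:straight}(iii). In the second formula the last term disappears.
Moreover \ref{prop:straight}(ii) shows that $a_{jj}\equiv1$ and that
$a_{jl}\equiv0$ for $l>j$. So, modulo $\m$, the element
$\rho(z'_j)-z'_j$ involves only $y$ and $z'_1,\dots,z'_{j-1}$. This is
(A3).
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let $R$ be a valuation ring, let $G$ be a smooth affine $R$-group scheme
with split unipotent fibers, and let $X=\Sp B$ be a homogeneous
$G$-scheme. Then $B$ is a polynomial ring over $R$.
\end{thm}

We first prove a more precise statement in finite rank.

\begin{lem}\label{lem:finite}
If $R$ has finite rank, then $B$ has a coordinate system whose images in
$B_K$ and in $B_k$ are both tame.
\end{lem}
\begin{proof}
In rank zero this is \ref{prop:unique}.

Let the rank be one. Start from an adapted system (\ref{lem:exist}) and
apply \ref{prop:step} as long as possible. If this went on forever we
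would obtain subalgebras $C_0\subsetneq C_1\subsetneq\cdots$ of $B_k$. By
\ref{lem:image}(ii) their fraction fields would form a strictly increasing
chain too. But the union of these fields is a subextension of the finitely
generated extension $\Frac B_k$ of $k$, so it is finitely generated. This
is a contradiction. We therefore reach an adapted system $x$ for which
$k[x]\to B_k$ is injective. Then $B=R[x]$ by \ref{lem:image}(iii), and $x$
is tame on both fibers by (A1) and (A3).

If the rank is larger, choose a prime ideal $0\neq\p\ne\m$, with residue
field $\kappa$. The valuation rings $R_\p$ and $R/\p$ have smaller rank.
The field $\kappa$ is the residue field of the first and the fraction
field of the second. By induction there are coordinate systems $x$ of
$B\otimes R_\p$ and $x'$ of $B/\p B$ as in the statement. Both induce tame
systems on $X_\kappa$, and these are tamely equivalent by
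\ref{prop:unique}. By \ref{rem:lift} we may change $x$ within its class so
that $x$ and $x'$ have the same image in $B\otimes\kappa$.

Since $\p=\p R_\p$, the sequence
$$
0\longrightarrow R\longrightarrow R_\p\oplus R/\p\longrightarrow\kappa
\longrightarrow0
$$
is exact. It remains exact after tensoring with the flat module $B$. So
$x$ and $x'$ are the images of a single family in $B$, which defines a map
$R[T_1,\dots,T_n]\to B$. This map becomes an isomorphism over $R_\p$,
$R/\p$ and $\kappa$. Tensoring the sequence with its source and its target
we see that it is an isomorphism.
\end{proof}

\begin{proof}[Proof of \ref{thm:main}]
The ring $R$ is the filtered union of the valuation rings
$R_\alpha=R\cap K_\alpha$, where $K_\alpha$ runs through the subfields of
$K$ which are finitely generated over the prime field. Each $R_\alpha$ has
finite rank, and $\Sp R\to\Sp R_\alpha$ is surjective. For $\alpha$ large,
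$G$, $X$ and the action descend to smooth affine $R_\alpha$-schemes
$G_\alpha$, $X_\alpha$. By surjectivity the fibers of $X_\alpha$ are
nonempty and the action on its geometric fibers is transitive. In view of
\ref{lem:finite} it is enough to show that the fibers of $G_\alpha$ are
split for $\alpha$ large.

For each prime $\q$ of $R$ the fiber of $G$ at $\q$ is an affine space.
So $G$ is an affine space over $(R/I)[1/f]$, for some finitely generated
ideal $I\subseteq\q$ and some $f\notin\q$. The constructible topology of
$\Sp R$ is compact, so finitely many of the sets $V(I)\cap D(f)$ cover
$\Sp R$. These finitely many ideals, elements and isomorphisms descend to
some $R_\alpha$. The descended sets cover $\Sp R_\alpha$, again by
surjectivity. So every fiber of $G_\alpha$ is an affine space, and it is
split by \ref{thm:known}.
\end{proof}

\begin{cor}\label{cor:hopf}
Let $R$ be a valuation ring and let $G$ be a flat affine $R$-group scheme
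of finite presentation whose fibers are affine spaces. Then
$G\simeq\A^n_R$ as a scheme.
\end{cor}
\begin{proof}
The group $G$ is smooth, and its fibers are split unipotent by
\ref{thm:known}. Apply \ref{thm:main} to its action on itself by
translations.
\end{proof}

\begin{ex}\label{ex:heis}
The coordinates cannot in general be taken triangular over $R$. Let
$R=\Z_{(p)}$ and let $G_0=\Sp R[x,y,z]$, with the law
$$
(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+pxy').
$$
Its special fiber is $\Ga^3$. Let $G$ be the N\'eron blow-up of $G_0$
along the subgroup $x=z^p$, $y=z^{p^2}$ of this fiber. It is a group
scheme \cite[\S1]{WW}, and
$$
R[G]=R[z,u,v],\qquad x=z^p+pu,\quad y=z^{p^2}+pv.
$$
The generic fiber is the Heisenberg group, so the homomorphisms
$G\to\Ga$ are the functions $ax+by$ with $a,b\in R$. Such a function
reduces to $az^p+bz^{p^2}$, whose differential is zero. Hence there is no
smooth homomorphism $G\to\Ga$. In particular $G$ is not an iterated
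extension of copies of $\Ga$. Nor has it a system which is triangular over
$R$ for translations, since the first coordinate of such a system is, up
to a constant, a smooth homomorphism.
\end{ex}

\section{Local triviality over other bases}\label{sec:bases}

\subsection{Dedekind and Pr\"ufer bases}

Recall that a domain is Pr\"ufer if its local rings are valuation rings.
Dedekind domains are examples.

\begin{cor}\label{cor:prufer}
Let $A$ be a Pr\"ufer domain, let $G$ be a smooth affine $A$-group scheme
with split unipotent fibers, and let $X$ be a homogeneous $G$-scheme. Then
$X$ is isomorphic, as a scheme, to a vector bundle over $\Sp A$. If $A$ is
a principal ideal domain, $X$ is an affine space.
\end{cor}
\begin{proof}
By \ref{thm:main} the finitely presented algebra $A[X]$ becomes a
polynomial ring over each local ring of $A$. By the theorem of Bass,
Connell and Wright \cite{BCW}, an algebra with this property is the
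symmetric algebra of a finitely generated projective module.
\end{proof}

We now allow non-split fibers.

\begin{cor}\label{cor:dedekind}
Let $S$ be a Dedekind scheme and let $G$ be a smooth affine $S$-group
scheme with connected unipotent fibers. Then $G$, and more generally every
homogeneous $G$-scheme $X$, is an affine space locally for the fppf
topology of $S$. If $S$ has characteristic $p>0$, then Zariski locally on
$S$ a finite flat radicial cover is enough.
\end{cor}
\begin{proof}
By spreading out we may replace $S$ by the spectrum of one of its local
rings $R$. Let $L$ be an algebraic closure of $K$ in characteristic zero,
and the perfect closure of $K$ in characteristic $p$. Let $R'$ be a
valuation ring of $L$ which dominates $R$. All the residue fields of $R'$
are perfect, so the fibers of $G_{R'}$ are split. By \ref{thm:main},
$X_{R'}$ is an affine space. The isomorphism is defined over a finitely
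generated $R$-subalgebra of $R'$. This subalgebra is torsion free and its
spectrum maps onto $\Sp R$, so it is faithfully flat. In characteristic
$p$ it is also finite and radicial.
\end{proof}

\subsection{Bases of arbitrary dimension}

\begin{thm}\label{thm:base}
Let $S$ be an integral separated noetherian scheme, let $G$ be a smooth
affine $S$-group scheme with connected unipotent fibers, and let $X$ be a
homogeneous $G$-scheme. Then there is a projective, surjective and
generically finite morphism $S'\to S$, with $S'$ integral, such that
$X_{S'}$ is an affine space Zariski locally on $S'$. If the fibers of $G$
are split, $S'\to S$ can be taken birational.
\end{thm}
\begin{proof}
Let $L$ be the function field of $S$ if the fibers are split, and an
algebraic closure of it otherwise. Let $\mathcal Z$ be the set of
valuation rings of $L$ which have a center on $S$. Call a subring
$A\subseteq L$ a \textsl{chart} if it is a finitely generated algebra over
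the ring of a nonempty affine open subset of $S$. The sets
$\{R\in\mathcal Z: R\supseteq A\}$, with $A$ a chart, are open for the
Zariski topology of $\mathcal Z$, and $\mathcal Z$ is quasi-compact
\cite[VI, \S17]{ZS}.

For every $R\in\mathcal Z$ the fibers of $G_R$ are split. By
\ref{thm:main}, $X_R$ is an affine space, and therefore so is $X_A$ for
some chart $A\subseteq R$. Thus there are charts $A_1,\dots,A_r$ such that
each $X_{A_i}$ is an affine space and each $R\in\mathcal Z$ contains some
$A_i$.

Generators of $A_i$ define an $L$-point of a projective space over $S$.
Its closure $S_i$ contains $\Sp A_i$ as an open subscheme. Let $S'$ be the
closure of the resulting $L$-point of $S_1\times_S\dots\times_S S_r$, with
its reduced structure. It is integral and projective over $S$, and its
function field lies between that of $S$ and $L$. Every point of $S'$ is
the center of some $R\in\mathcal Z$. If $R\supseteq A_i$, the image of
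this point in $S_i$ lies in $\Sp A_i$. So the inverse images of the
$\Sp A_i$ cover $S'$, and $X$ is an affine space over each of them.
\end{proof}

\begin{ex}
The following example, of a classical type, shows that normality is needed
in \ref{cor:prufer}. Let $F$ have characteristic $p$, and let $A$ be the
local ring at the origin of $F[t^p,t^{p+1}]$. Let
$G\subset\mathbb{G}_{a,A}^2$ be the smooth subgroup defined by
$y^p=x+t^px^p$. Over the normalization $A'=F[t]_{(t)}$ the function
$T=y-tx$ is a coordinate, with $x=T^p$ and $y=T+tT^p$. As $A$ and $A'$
have the same residue fields, both fibers of $G$ are split.

Suppose that $A[G]=A[T']$. We may assume that $T'$ vanishes on the unit
section, so that $T=uT'$ with $u\in A'^*$. Then $y=uT'+tu^pT'^p$ shows
that $u$ and $tu^p$ lie in $A$. So $u\in A^*$ and $t\in A$, which is
false.
\end{ex}

\end{document}
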